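\documentclass[10pt,aps,prd,twocolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=magenta]{hyperref}

\begin{document}

\title{Rotating black bounces: the whole exterior metric from a narrow beam of photons and neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The throat of a black bounce leaves the shadow unchanged and shifts the photon subrings and the neutrino oscillation phase. Can it be measured when the rest of the metric is unknown too? For a static bounce we show that neither light rays nor neutrino phases suffice alone, because each is reproduced exactly by a throatless twin. Together they determine much more than the throat. We consider stationary metrics that separate like Kerr, with four free radial functions and unknown spin, and characterize the information carried by the lensing and phase data on an arbitrarily small patch of one observer's screen. For a rotating bounce with any hair, and for Kerr itself, these data fix the entire metric down to the emitting surface, which may lie inside the photon shell and arbitrarily close to the horizon. No analyticity and no field equation is assumed. Rotation is essential, since the static version of the statement is false inside the photon sphere. We also obtain two closed formulas for the throat radius that are exact for any metric function. The first replaces a recent second-order inversion and removes its degeneracy between charge and throat. The second gives a sharp test of the null energy condition. The uniqueness results concern exact data.\\

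{\bf keywords:} Black bounce; inverse problem; rotating black holes; neutrino phase
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Horizon-scale images \cite{EHT2019,EHT2022} are usually interpreted by choosing a metric with a few parameters and fitting them. Black bounces show how much such a fit can miss. The Simpson-Visser geometry \cite{SV} and its rotating and charged versions \cite{Mazza,Franzin} replace the singularity by a throat of radius $a$, yet they cast the shadow of the singular black hole \cite{Lima}. The throat does lower the instability of the photon orbit \cite{AhmedOSD}, and Lobo, Mesquita and Dias da Silva have turned this into a formula for $a$, which they stress is conditional on the model \cite{Lobo}.

Ahmed, Al-Badawi and Sakall{\i} recently brought neutrinos into the problem \cite{AAS}. For a static bounce with metric function $f$, exemplified by the Kalb-Ramond hair \cite{Lessa}, they sorted the observables into those that depend on $a$ at fixed $f$ and those that do not. They also found that the light deflection and the neutrino oscillation phase \cite{Fornengo,Cardall} weight the mass and the throat differently, so that the two second-order weak-field coefficients can be solved for both. That inversion is perturbative, it is biased by a charge-like term in $f$, and it has no spin. The rotating case was left open.

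The theory of inverse problems asks for the metric itself. In a layered medium the Abel inversion of Herglotz \cite{Herglotz} recovers the profile at depths where rays turn, and Godin, Mikhin and Molchanov have given a nonperturbative inversion for moving media \cite{Godin}. Gerver and Markushevich showed that a profile that is not monotone is determined only up to rearrangement \cite{GM}. Ghosh and Debnath have applied Abel inversion to gravitational deflection, recovering one function of a static metric under the assumption $g_{tt}g_{RR}=-1$ in the areal radius $R$ \cite{Ghosh}, which excludes a bounce. Without any symmetry, a Riemannian metric is determined by ray data in a region foliated by convex surfaces \cite{SUV}, a condition that fails at a photon sphere. Results that allow trapping use complete boundary data and further hypotheses, such as a special model geometry or the absence of conjugate points \cite{Croke,Guillarmou}; stationary spacetimes are treated in Ref.~\cite{Stefanov}. The idea that neutrinos supply the conformal factor that light misses is due to Ilmavirta and Uhlmann \cite{IU}. Their theorem, like its photon counterpart \cite{KLU}, requires sources at every point of the region to be recovered.

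These works do not say whether rays from a single emitting surface, received by a single observer, determine the strong-field region of a black hole. Such rays need have no turning point, and they may cross the photon shell, where the radial potential is not monotone.

We prove that they do when the black hole rotates, within the class of metrics that separate like Kerr. The key observation is that the radial potential is quadratic in the angular momentum of the ray. Its moments are therefore polynomials in the angular momentum, and a narrow beam fixes them for all values, including those for which no trapping occurs. Section~\ref{sec2} defines the geometries and the observables. Section~\ref{sec3} extends the split of Ref.~\cite{AAS} to nonzero spin and shows that it collapses when $f$ is unknown. Section~\ref{sec4} contains the main result, and Sec.~\ref{sec5} the closed formulas for the throat. Section~\ref{sec6} discusses what a measurement would require, and Sec.~\ref{sec7} collects the conclusions.

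\section{Separable geometries and their two messengers}\label{sec2}

We set $G=c=1$ and take the metric to be mostly positive. The throat radius is $a$ and the spin parameter is $s$. All metrics are treated as effective geometries, with no assumption about their source.

\subsection{Metric}

The separable metrics of Benenti and Francaviglia \cite{BF} with the angular sector of Kerr \cite{Johannsen,CarsonYagi} can be written as
\begin{align}
\Sigma\,g^{-1}={}&\partial_\sigma^2-A\,\partial_t^2-2B\,\partial_t\partial_\phi-C\,\partial_\phi^2\nonumber\\
&+\partial_\theta^2+\frac{(\partial_\phi+s\sin^2\theta\,\partial_t)^2}{\sin^2\theta},\label{eq:metric}
\end{align}
with $\Sigma=S+s^2\cos^2\theta$. The four functions $A,B,C,S$ of the radial coordinate $\sigma$ are arbitrary. We consider the region $\sigma\geq\sigma_e$ outside an emitting surface, where they are smooth, $A$ and $S$ are positive and the metric is Lorentzian. At large $\sigma$ we require
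\begin{gather}
A,\ \tfrac12A',\ S=e^{2\sigma}\big[1+O(e^{-\sigma})\big],\nonumber\\
B,\ C,\ B',\ C'=O(1),\label{eq:falloff}
\end{gather}
where a prime means $d/d\sigma$. This fixes the additive constant in $\sigma$. The replacement $(s,B)\to(-s,B-2s)$ leaves Eq.~\eqref{eq:metric} unchanged, so we may take $s\geq0$.

The rotating bounce with metric function $f$ is
\begin{gather}
A=\frac{(R^2+s^2)^2}{\Delta},\quad B=\frac{s(R^2+s^2)}{\Delta},\quad C=\frac{s^2}{\Delta},\nonumber\\
S=R^2,\qquad d\sigma=\frac{dr}{\sqrt\Delta}=\frac{dR}{\sqrt{h\Delta}},\label{eq:bounce}
\end{gather}
where $R=\sqrt{r^2+a^2}$, $h=1-a^2/R^2$ and $\Delta=R^2f(R)+s^2$. We work in the exterior, where $r>0$ and $\Delta>0$. The conditions \eqref{eq:falloff} hold whenever $f=1+O(R^{-1})$ and $df/dR=O(R^{-2})$, in particular for the Kalb-Ramond hair $f=1-2M/R+\Upsilon/R^n$ with $n\geq1$. The cases $\Upsilon=0$ and $n=2$ are the bounces of Refs.~\cite{Mazza,Lima} and \cite{Franzin}, which reduce to Kerr and Kerr-Newman at $a=0$.

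For $s=B=C=0$, Eq.~\eqref{eq:metric} is the general static spherical metric
\begin{equation}
g=-f\,dt^2+\frac{dR^2}{hf}+R^2d\Omega^2,\label{eq:static}
\end{equation}
with $S=R^2$, $A=R^2/f$ and $d\sigma=dR/(R\sqrt{hf})$, where now both $f$ and $h$ are free.

\subsection{Rays and oscillation phase}

Normalize a null geodesic by $p_t=-1$, put $p_\phi=\ell$, and define the Mino time $\tau$ from the affine parameter by $d\lambda=\Sigma\,d\tau$. With the Carter constant $K$ the equations of motion are
\begin{align}
\Big(\frac{d\sigma}{d\tau}\Big)^2&=W_\ell(\sigma)-K,\quad W_\ell\equiv A-2\ell B+\ell^2C,\label{eq:rad}\\
\Big(\frac{d\theta}{d\tau}\Big)^2&=p_\theta^2=K-\Big(\frac{\ell}{\sin\theta}-s\sin\theta\Big)^2,\label{eq:ang}\\
\frac{d\phi}{d\tau}&=B-\ell C+\frac{\ell}{\sin^2\theta}-s .\label{eq:phi}
\end{align}
They do not contain $S$, which enters the metric only through the conformal factor.

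Two neutrino mass eigenstates of energy $E$ that follow the ray acquire, to leading order in their masses, the relative phase \cite{Fornengo,Cardall}
\begin{equation}
\Phi=\frac{\Delta m^2}{2E}\,\Lambda,\qquad \Lambda=\int\Sigma\,d\tau .\label{eq:phase}
\end{equation}
The phase thus measures the affine length $\Lambda$, which does contain $S$. We use only this single-path phase, so no coherence between different images is required. We count the directions of the rays among the photon data, whichever particle is used to measure them.

\section{Throat-blindness with and without a known metric function}\label{sec3}

Whether an observable sees the throat depends on what is held fixed. We first fix $f$, as in Ref.~\cite{AAS}, and then release it.

\subsection{Fixed metric function}

For the bounce \eqref{eq:bounce} the potential $W_\ell$, as a function of $R$, does not depend on $a$. Neither do the spherical photon orbits with radius $R_p>a$, which solve $W_\ell=K$ and $\partial_RW_\ell=0$ \cite{Lima}. The same is true of the Mino time $\tau_p$ of half a polar oscillation on such an orbit, and of the corresponding lapse of $t$ and $\phi$. Linearizing $d^2\sigma/d\tau^2=W_\ell'/2$ and using $W_\ell''=h\Delta\,\partial_R^2W_\ell$ at $R_p$, we find for the subring exponent $\gamma=\tau_p\sqrt{W_\ell''/2}$
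\begin{equation}
\gamma(a)=\gamma(0)\sqrt{1-a^2/R_p^2}.\label{eq:gamma}
\end{equation}
The static law \cite{AAS,Lobo} therefore holds at any spin, point by point on the critical curve. It can also be read off the general expressions of Ref.~\cite{Walia}.

\subsection{Two throatless twins}

Using Eq.~\eqref{eq:gamma} requires $\gamma(0)$, and hence $f$. This need cannot be avoided. For a static bounce let $x=\int_r^\infty dr/R^2$, so that $r=a\cot ax$ and $R=a/\sin ax$, and let $U=f/R^2$. The metric becomes
\begin{equation}
g=\frac{a^2}{\sin^2ax}\Big[-U\,dt^2+\frac{dx^2}{U}+d\Omega^2\Big].\label{eq:conf}
\end{equation}
At fixed $U(x)$ the throat is a pure conformal factor. Replacing the prefactor by $\tilde R^2=1/x^2$ gives a metric \eqref{eq:static} with $h=1$ and
\begin{equation}
f_\gamma(\tilde R)=\frac{\tilde R^2}{a^2}\sin^2\!\Big(\frac{a}{\tilde R}\Big)\,f\Big(\frac{a}{\sin(a/\tilde R)}\Big).\label{eq:twin1}
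\end{equation}
This throatless geometry has the same exterior light rays as the bounce, and therefore the same deflection, time delays and subring exponent.

The affine length of a ray of impact parameter $b$ is $\int dr/\sqrt{1-b^2U}$, which depends only on $U$ as a function of $r$. Keeping that function and taking $\tilde R=r$ as the areal radius gives a second metric with $h=1$,
\begin{equation}
f_\nu(\tilde R)=\frac{\tilde R^2}{\tilde R^2+a^2}\,f\Big(\sqrt{\tilde R^2+a^2}\Big),\label{eq:twin2}
\end{equation}
whose neutrino phase equals that of the bounce for every $b$.

Each kind of data is thus exactly throat-blind when $f$ is free. The twins differ, however. At large radius they add $-a^2/(3\tilde R^2)$ and $-a^2/\tilde R^2$ to $f$, respectively, so neither imitates both kinds of data.

\section{Reconstruction from a narrow beam}\label{sec4}

We now combine the messengers in the general geometry \eqref{eq:metric}. We state the result, prove it in two stages and show where it stops.

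\subsection{Data and main result}

An observer at infinity, at inclination $0<\theta_o<\pi$ and azimuth zero, labels rays by screen coordinates $(b_1,b_2)$, with $p_\theta=b_2$ on arrival and
\begin{equation}
\ell=-b_1\sin\theta_o,\qquad K=b_2^2+(b_1+s\sin\theta_o)^2 .\label{eq:screen}
\end{equation}
A \emph{beam} is a connected open patch of the screen, of any size and with $b_1b_2\neq0$, whose rays satisfy $W_\ell>K$ for all $\sigma\geq\sigma_e$. They come from the emitting surface with no radial turning point.

The \emph{photon data} consist of the emission point $(\theta_e,\phi_e)$, the number of polar turning points and the travel time $T$ of each ray of the beam. The \emph{neutrino data} consist of $\Lambda$. Both $T$ and $\Lambda$ are needed only up to a constant common to all rays, and such differences stay finite as the observer recedes. We exclude the perfectly focused case in which $\theta_e$ is constant on the beam. The spin and the position $\sigma_e$ of the surface are unknown.

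The information in these data turns out to be carried by the distribution functions
\begin{equation}
\mathcal M_\ell(v)=\int_{W_\ell\leq v}d\sigma,\qquad \mathcal N_\ell(v)=\int_{W_\ell\leq v}S\,d\sigma,\label{eq:dist}
\end{equation}
where $\sigma\geq\sigma_e$. Let two geometries \eqref{eq:metric}, the second marked by tildes, have the same patch as a beam. Our main result has two parts.

\emph{(i) The photon data agree if and only if $s=\tilde s$ and $\mathcal M_\ell=\tilde{\mathcal M}_\ell$ for every real $\ell$. In that case the neutrino data agree if and only if $\mathcal N_\ell=\tilde{\mathcal N}_\ell$ for every real $\ell$.}

\emph{(ii) Suppose that on $\sigma\geq\sigma_e$ the first geometry satisfies one of the following conditions:}
\begin{itemize}
\item[(a)] \emph{$C'$ has no zero, or $W'_\ell$ has no zero for some real $\ell$, which need not occur in the beam;}
\item[(b)] \emph{$AC=B^2$, and $(B/A)'$ has no zero.}
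\end{itemize}
\emph{Then equal photon data imply that $s$, $\sigma_e$, $A$, $B$ and $C$ are equal. If the neutrino data are also equal, the two metrics coincide on all of $\sigma\geq\sigma_e$.}

Neither condition is imposed on the second geometry. Every rotating bounce satisfies (b), whatever its metric function, because $B/A=s/(R^2+s^2)$. The Kerr exterior satisfies both conditions. Condition (a) also covers geometries with $AC\neq B^2$, and static ones in which the emitter lies outside all photon spheres.

A bounce has beams for every emitting surface in its exterior. At the screen point $(-s\sin\theta_o,0)$ one has $K=0$, while $W_\ell=(R^2+s^2\cos^2\theta_o)^2/\Delta$ has a positive lower bound. The inequality $W_\ell>K$ persists nearby, and Appendix~\ref{appA} shows that $\theta_e$ is not constant there. Thus, \emph{for any nonzero spin, a narrow beam from just outside the horizon distinguishes a bounce from every other metric of the form \eqref{eq:metric} above the emitter}. In particular it determines $s$, $a$ and the function $f$ there.

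\subsection{From the data to the distributions}

We prove part (i) in four steps. Assume first that the data agree.

\emph{Spin and Mino time.} The travel time obeys Fermat's relation, derived in Appendix~\ref{appA},
\begin{equation}
dT=-p_\theta^{e}\,d\theta_e-\ell\,d\phi_e ,\label{eq:fermat}
\end{equation}
which gives the polar momentum $p^e_\theta$ at emission wherever $d\theta_e\neq0$. Equation~\eqref{eq:ang} at the two ends of the ray then yields
\begin{equation}
s^2(\sin^2\theta_o-\sin^2\theta_e)=(p^e_\theta)^2+\frac{\ell^2}{\sin^2\theta_e}-b_1^2-b_2^2 .\label{eq:spin}
\end{equation}
Since $\theta_e$ is not constant, some ray has both $d\theta_e\neq0$ and $\sin^2\theta_e\neq\sin^2\theta_o$. Hence $s=\tilde s$.

The polar motion traced back from the observer is now the same in both geometries. It is strictly monotone between turning points, so $\theta_e$ and the number of turning points fix the total Mino time $\tau$. They also fix the term $s^2\int\cos^2\theta\,d\tau$ of $\Lambda$. The map \eqref{eq:screen} has nonzero Jacobian for $b_2\neq0$. On some open rectangle in the $(\ell,K)$ plane the two geometries therefore share
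\begin{equation}
\tau(\ell,K)=\int_{\sigma_e}^\infty\frac{d\sigma}{\sqrt{W_\ell-K}}\label{eq:tau}
\end{equation}
and, up to a constant, the radial part of the affine length,
\begin{equation}
\mathcal I(\ell,K)=\int_{\sigma_e}^\infty S\Big[\frac1{\sqrt{W_\ell-K}}-\frac1{\sqrt A}\Big]d\sigma .\label{eq:I}
\end{equation}
The subtracted term is the same for all rays, and both integrands are $O(e^{-\sigma})$. Call $L$ the interval of $\ell$ covered by the rectangle. From here on, only the statements that involve $S$ use the neutrino data.

\emph{Distributions for $\ell\in L$.} Fix a point $(\ell,K)$ of the rectangle and put $z(\sigma)=1/(W_\ell-K)$, which is positive and bounded. For $j=0,1,2,\dots$,
\begin{align}
\partial_K^{\,j}\tau&=(\tfrac12)_j\int z^j\,z^{1/2}d\sigma,\nonumber\\
\partial_K^{\,j+1}\mathcal I&=(\tfrac12)_{j+1}\int z^j\,z^{3/2}S\,d\sigma,\label{eq:moments}
\end{align}
where $(\frac12)_j$ is the rising factorial. These are all the moments of $z$ with respect to the finite measures $z^{1/2}d\sigma$ and $z^{3/2}S\,d\sigma$. By the Weierstrass theorem, a finite measure on a compact interval is determined by its moments. The integral of any bounded Borel function of $z$ against either measure is therefore determined. For $v>K$, take the functions equal to $z^{-1/2}$ and $z^{-3/2}$ for $z\geq1/(v-K)$ and to zero otherwise. Their integrals are $\mathcal M_\ell(v)$ and $\mathcal N_\ell(v)$. Both distributions vanish for $v\leq K$, so they agree in the two geometries for all $v$ and all $\ell\in L$.

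\emph{The far region.} By Eq.~\eqref{eq:falloff}, $W_\ell$ eventually increases to infinity. For large $v$ the equation $W_\ell=v$ thus has a single root $\sigma_\ell(v)$, and
\begin{equation}
\mathcal M_\ell(v)=\sigma_\ell(v)-\sigma_e,\qquad \sigma_\ell(v)-\tfrac12\ln v\to0 .
\end{equation}
The limit $v\to\infty$ gives $\sigma_e=\tilde\sigma_e$. It follows that $\sigma_\ell(v)=\tilde\sigma_\ell(v)$ for large $v$, so $W_\ell=\tilde W_\ell$ for large $\sigma$. Three values of $\ell$ determine a quadratic polynomial, and so $A$, $B$ and $C$ agree for $\sigma\geq\sigma_0$ with some finite $\sigma_0>\sigma_e$. Differentiating $\mathcal N_\ell(W_\ell(\sigma))=\int_{\sigma_e}^\sigma S\,d\sigma$ shows that $S$ agrees there too, after increasing $\sigma_0$ if necessary.

\emph{Extension to all $\ell$.} Subtract the common contribution of $\sigma>\sigma_0$ from the distributions. On the compact interval $Z=[\sigma_e,\sigma_0]$ we obtain
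\begin{align}
\int_ZW_\ell^{\,j}\,d\sigma&=\int_Z\tilde W_\ell^{\,j}\,d\sigma,\label{eq:poly}\\
\int_ZW_\ell^{\,j}S\,d\sigma&=\int_Z\tilde W_\ell^{\,j}\tilde S\,d\sigma,\label{eq:polyS}
\end{align}
for all $j\geq0$ and $\ell\in L$. Each side is a polynomial in $\ell$, so the identities hold for every real $\ell$. By the Weierstrass theorem again, $W_\ell$ and $\tilde W_\ell$ have the same distribution on $Z$ for every $\ell$, both without weights and with the weights $S$ and $\tilde S$. Restoring the far region proves the ``only if'' statements of (i). The coefficient of $\ell^{2j}$ in Eq.~\eqref{eq:poly} shows that $C$ and $\tilde C$ also have the same distribution on $Z$.

Conversely, let the spins and the distributions agree. The third step again shows that the geometries coincide in the far region. All the photon data follow from $s$ and the radial action
\begin{equation}
J(\ell,K)=\int_{\sigma_e}^\infty\big[\sqrt{W_\ell-K}-\sqrt A\,\big]d\sigma ,\label{eq:J}
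\end{equation}
as shown in Appendix~\ref{appA}, and the neutrino data follow from these and $\mathcal I$. Since $A=W_0$, the contributions of $Z$ to $J$ and $\mathcal I$ depend only on the distributions. The data therefore agree, which completes the proof of (i).

\subsection{From the distributions to the metric}

Part (ii) uses an elementary rearrangement lemma, proved in Appendix~\ref{appB}: \emph{if two $C^1$ functions on $Z$ have the same distribution and the same value at $\sigma_0$, and one of them has no critical point, then they are equal.}

Suppose that (a) holds. Since $Z$ is compact, $W'_\ell$ has no zero on $Z$ for a whole interval of values of $\ell$. If the hypothesis is on $C'$, this is true for large $\ell$, because $W'_\ell/\ell^2\to C'$ uniformly on $Z$. The lemma gives $W_\ell=\tilde W_\ell$ for these values, so $A$, $B$ and $C$ agree. Each of these $W_\ell$ is also a coordinate on $Z$, and equality of the weighted distributions then means $S=\tilde S$.

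Suppose instead that (b) holds, and put $\omega=B/A$, so that $W_\ell=A(1-\ell\omega)^2\geq0$. The function $\omega$ is strictly monotone and tends to zero at infinity. It therefore never vanishes, and $C=A\omega^2>0$.

We first show that $\tilde W_\ell$ is a perfect square as well. Continuous functions on $Z$ with the same distribution have the same range. Hence $\tilde C>0$, and $\tilde W_\ell\geq0$ for every $\ell$, so that
\begin{equation}
\tilde W_\ell=\tilde C\big(\ell-\tilde B/\tilde C\big)^2+\delta,\qquad \delta(\sigma)\geq0 .
\end{equation}
For $v>0$ consider the area of the set of points $(\sigma,\ell)\in Z\times\mathbb R$ with $W_\ell(\sigma)\leq v$. Integrating first over $\sigma$ shows that it is the same in both geometries. Integrating first over $\ell$ then gives
\begin{equation}
\int_Z\sqrt{\frac vC}\;d\sigma=\int_Z\sqrt{\frac{\max(v-\delta,0)}{\tilde C}}\;d\sigma .\label{eq:area}
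\end{equation}
On the left we may replace $C$ by $\tilde C$, which has the same distribution. This forces $\delta=0$, that is, $\tilde W_\ell=\tilde A(1-\ell\tilde\omega)^2$ with $\tilde\omega=\tilde B/\tilde A$.

The coefficient of $\ell^i$ in Eq.~\eqref{eq:poly} now reads
\begin{equation}
\int_ZA^j\omega^i\,d\sigma=\int_Z\tilde A^j\tilde\omega^i\,d\sigma,\qquad 0\leq i\leq2j .\label{eq:joint}
\end{equation}
Every monomial $A^pB^qC^k=A^{p+q+k}\omega^{q+2k}$ is of this type. The curves $(A,B,C)$ and $(\tilde A,\tilde B,\tilde C)$ therefore carry $d\sigma$ to the same measure on $\mathbb R^3$. In particular they have the same image, and $\omega$ and $\tilde\omega$ have the same distribution. The lemma gives $\omega=\tilde\omega$. A point of the image is determined by its value of $B/A$, so the two curves coincide.

Finally, Eq.~\eqref{eq:polyS} gives Eq.~\eqref{eq:joint} with the weights $S$ and $\tilde S$. The same injective curve thus carries $S\,d\sigma$ and $\tilde S\,d\sigma$ to the same measure, and $S=\tilde S$. This completes the proof of (ii).

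\subsection{Why rotation is needed}

The region in (ii) cannot be enlarged, because the rays never enter $\sigma<\sigma_e$. The neutrino data cannot be dropped, because Eqs.~\eqref{eq:rad}--\eqref{eq:phi} do not contain $S$. We now show that uniqueness also fails for a static geometry whose emitter lies inside the photon sphere, Schwarzschild included. The construction is the rearrangement ambiguity of Ref.~\cite{GM}.

Here $W_\ell=A$ for every $\ell$, and the photon sphere is a nondegenerate minimum of $A$ at some $\sigma_p>\sigma_e$. Choose a small interval $[\sigma_-,\sigma_+]$ around it with $A(\sigma_-)=A(\sigma_+)$, and a smooth function $\chi\not\equiv0$ supported strictly between $A(\sigma_p)$ and $A(\sigma_+)$. On this interval set
\begin{equation}
\tilde\sigma=\sigma+\epsilon\,\chi(A(\sigma)),\quad \tilde A(\tilde\sigma)=A(\sigma),\quad \tilde S\,d\tilde\sigma=S\,d\sigma,\label{eq:shear}
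\end{equation}
and change nothing elsewhere. For small $\epsilon$ this defines a smooth static metric, and $\tilde{\mathcal N}_\ell=\mathcal N_\ell$ by construction. For any continuous function $G$,
\begin{equation}
\int G(\tilde A)\,d\tilde\sigma-\int G(A)\,d\sigma=\epsilon\int G(A)\frac{d\chi}{dA}A'\,d\sigma=0,
\end{equation}
where the integrals run over $[\sigma_-,\sigma_+]$ and the last one vanishes because $A(\sigma_-)=A(\sigma_+)$. Hence $\tilde{\mathcal M}_\ell=\mathcal M_\ell$, and by (i) the data agree on every beam. The metrics are nevertheless different, since outside the photon sphere $R^2=S$ is a different function of $R^2/f=A$.

Without spin, all rays probe one potential and cannot tell its two slopes apart. With spin, different values of $\ell$ pair the two slopes differently.

\section{Closed formulas for the throat}\label{sec5}

The argument above uses derivatives of all orders. Two other sets of rays lead to explicit formulas, again with no assumption on the form of $f$.

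\subsection{Scattered rays}

Fix $\ell$ and consider the outer region in which $W_\ell>0$ and $W'_\ell>0$. There $w=\sqrt{W_\ell}$ is a radial coordinate, and we define
\begin{equation}
X(w)=\frac{d\sigma}{d\ln w},\qquad Y(w)=\frac{SX}{w^2}.\label{eq:XY}
\end{equation}
Equation~\eqref{eq:falloff} gives $X=1+O(1/w)$. We assume $Y=1+O(w^{-1-\epsilon})$ for some $\epsilon>0$, which makes the regularized phase finite and holds for the Kalb-Ramond bounce with $n>1$.

A ray that arrives from infinity with $K=b^2$ turns at $w=b$. One leg takes the Mino time $\tau_1=\int_b^\infty X\,dw/(w\sqrt{w^2-b^2})$, and the radial part of its affine length is $\int Yw\,dw/\sqrt{w^2-b^2}$. Subtracting the values for $X=Y=1$, we set
\begin{align}
\alpha(b)&\equiv2b\tau_1-\pi=2b\int_b^\infty\frac{(X-1)\,dw}{w\sqrt{w^2-b^2}},\label{eq:alpha}\\
P(b)&\equiv\int_b^\infty\frac{(Y-1)\,w\,dw}{\sqrt{w^2-b^2}} .\label{eq:P}
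\end{align}
In the static case $\alpha$ is the deflection angle, and $P=\mathcal P(b)-\mathcal P(\infty)$ in terms of the one-leg phase integral $\mathcal P$ of Ref.~\cite{AAS}.

Both are Abel transforms, with inverses
\begin{align}
X(w)&=1-\frac w\pi\frac{d}{dw}\int_w^\infty\frac{\alpha(b)\,db}{\sqrt{b^2-w^2}},\label{eq:X}\\
Y(w)&=1-\frac2\pi\frac{d}{dw}\int_w^\infty\frac{w\,P(b)\,db}{b\sqrt{b^2-w^2}} .\label{eq:Y}
\end{align}
To verify this, insert Eqs.~\eqref{eq:alpha} and \eqref{eq:P} and exchange the integrations, which converge absolutely. With $D=\sqrt{(b^2-w^2)(v^2-b^2)}$ one has $\int_w^vb\,db/D=\pi/2$ and $\int_w^vdb/(bD)=\pi/(2wv)$. The integrals in Eqs.~\eqref{eq:X} and \eqref{eq:Y} become $\pi\int_w^\infty(X-1)\,dv/v$ and $\frac\pi2\int_w^\infty(Y-1)\,dv$, as required. Equation~\eqref{eq:X} is the classical inversion \cite{Herglotz,Ghosh}, and Eq.~\eqref{eq:Y} supplies the function that it misses.

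For any static spherical metric, Eqs.~\eqref{eq:static} and \eqref{eq:XY} now give, outside the outermost photon sphere,
\begin{equation}
f=\frac YX,\qquad R=w\sqrt{\frac YX},\qquad h=\frac1{Y^2}\Big(\frac{dR}{dw}\Big)^2 .\label{eq:fRh}
\end{equation}
The throat radius of a bounce is therefore
\begin{equation}
a^2=R^2\Big[1-\frac1{Y^2}\Big(\frac{dR}{dw}\Big)^2\Big].\label{eq:a2}
\end{equation}
The right side is a nonnegative constant exactly when this region is that of a Simpson-Visser bounce, so the same data test the model. Imposing $h=1$ instead, as in Ref.~\cite{Ghosh}, would return the twin \eqref{eq:twin1}.

With known spin $s>0$, the time $\tau_1$ is read from the polar motion as before, and rays with every $K>0$ exist for $0<\ell<s$. For each such $\ell$ we have $\sigma=\ln w-\int_w^\infty(X-1)\,dv/v$ and $S=w^2Y/X$. This gives $W_\ell(\sigma)$ and $S(\sigma)$, and three values of $\ell$ give $A$, $B$ and $C$ in their common outer region.

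The weak-field limit connects Eq.~\eqref{eq:a2} with Ref.~\cite{AAS}. Let $f$ be a power series in $1/R$, and write $\alpha=\alpha_1/b+\alpha_2/b^2+\dots$ and $2P=\Phi_2/b+\dots$. Then
\begin{gather}
X=1+\frac{\alpha_1}{2w}+\frac{2\alpha_2}{\pi w^2}+\dots,\qquad Y=1+\frac{\Phi_2}{\pi w^2}+\dots,\nonumber\\
R=w-\frac{\alpha_1}4+\frac1{2w}\Big(\frac{3\alpha_1^2}{16}+\frac{\Phi_2-2\alpha_2}{\pi}\Big)+\dots,
\end{gather}
and the limit $w\to\infty$ of Eq.~\eqref{eq:a2} is
\begin{equation}
a^2=\frac{3\alpha_1^2}{16}+\frac{3\Phi_2-2\alpha_2}{\pi}.\label{eq:weak}
\end{equation}
For the charge-like hair $n=2$, the coefficients found in Ref.~\cite{AAS} are $\alpha_1=4M$, $\alpha_2=\pi(15M^2+a^2-3\Upsilon)/4$ and $\Phi_2=\pi(3M^2+a^2-\Upsilon)/2$. The inversion given there returns $a^2-\Upsilon/2$. In Eq.~\eqref{eq:weak} both $M$ and $\Upsilon$ cancel and the result is $a^2$.

\subsection{A single ray and the null energy condition}

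In the rotating bounce, the ray at the screen point $(-s\sin\theta_o,0)$ has $K=0$ and stays at $\theta=\theta_o$. Along it Eq.~\eqref{eq:rad} gives
\begin{equation}
\frac{dr}{d\tau}=\Sigma=r^2+\eta,\qquad \eta=a^2+s^2\cos^2\theta_o,\label{eq:principal}
\end{equation}
from which $f$ has dropped out. Let $x$ be the Mino time that remains before the ray reaches the observer. Integrating, we find $r=\sqrt\eta\cot(\sqrt\eta\,x)$ and $\Sigma=y_\eta^{-2}$, where $y_\eta(x)=\sin(\sqrt\eta\,x)/\sqrt\eta$. Two emitters on the ray, at $x_1<x_2$, therefore differ in affine length by
\begin{equation}
\Lambda_{21}=F(\eta)\equiv\int_{x_1}^{x_2}\frac{dx}{y_\eta^2}=\sqrt\eta\,\big[\cot\sqrt\eta\,x_1-\cot\sqrt\eta\,x_2\big].\label{eq:F}
\end{equation}
The product $y_\eta=x\prod_{j\geq1}(1-\eta x^2/j^2\pi^2)$ shows that $F$ is strictly increasing on $-\infty<\eta<\pi^2/x_2^2$, where it runs from zero to infinity. We can thus define
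\begin{equation}
a_*^2\equiv F^{-1}(\Lambda_{21})-s^2\cos^2\theta_o ,\label{eq:astar}
\end{equation}
and $a_*=a$ for every bounce, at any spin and with any hair. The times $x_1$ and $x_2$ are limits of the photon observable \eqref{eq:tau} on neighboring rays. In the static case each is the swept angle divided by $b$, as $b\to0$. A single difference of neutrino phases completes the measurement.

The quantity $a_*^2$ retains a meaning when the geometry is not a bounce. Consider any metric \eqref{eq:metric} and the ray along its axis, $\theta_o=0$, or any radial ray of a static metric. Let $k$ be the tangent with $p_t=-1$. We show in Appendix~\ref{appC} that \emph{at some point between the deeper emitter and the observer}
\begin{equation}
{\rm Ric}(k,k)=-\frac{2a_*^2}{\Sigma^2}.\label{eq:nec}
\end{equation}
A measured $a_*^2>0$ therefore proves that the effective source violates the null energy condition. The implied bound $\inf\Sigma^2{\rm Ric}(k,k)\leq-2a_*^2$ is sharp, because a bounce satisfies Eq.~\eqref{eq:nec} along the entire ray. In the static case the energy condition requires
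\begin{equation}
\Lambda_{21}\leq\frac1{x_1}-\frac1{x_2}.\label{eq:necstatic}
\end{equation}
A test in the same spirit, which compares parallax and angular-diameter distances, was given by Korzy\'nski and Serbenta \cite{KS}.

\section{Observational windows}\label{sec6}

The three methods make different demands on the data. The narrow beam reaches deepest, but it relies on a moment problem and on extrapolation in $\ell$. We have proved no stability estimate for it, and Eq.~\eqref{eq:shear} shows that uniqueness inside the photon sphere is lost at $s=0$.

The scattering formulas stop at the outermost extremum of the potential, and their sensitivity is explicit. Suppose that the errors in $\alpha$ and $P$ vanish at infinity and have derivatives bounded by $\epsilon_1/b^2$ and $\epsilon_2/b^2$. Substituting $b=w\cosh u$ in Eqs.~\eqref{eq:X} and \eqref{eq:Y} gives $|\delta X|\leq\epsilon_1/(2w)$ and $|\delta Y|\leq2\epsilon_2/(\pi w^2)$. These bounds control $f$ and $R$, while $h$ needs one more derivative.

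The single-ray formula needs only three numbers besides the spin. For a static bounce with $a=1.5M$ and emitters at $R=6M$ and $R=3M$, Eq.~\eqref{eq:F} gives $\Lambda_{21}=3.21M$, against the bound $3.07M$ of Eq.~\eqref{eq:necstatic}. For ten solar masses the excess is about $2\,$km, a fifth of the atmospheric oscillation length at $10\,$MeV.

The effect on the phase is thus of order one radian, but an astronomical baseline contains far too many oscillation lengths for present detectors to resolve it. The photon data also presuppose that emission points can be labeled on a surface of constant $\sigma$. Our results establish what the data determine and are not a forecast. Other observables that involve massive matter, such as line redshifts and orbital frequencies, are sensitive to the conformal factor as well, and the twins of Sec.~\ref{sec3} need not reproduce them.

\section{Conclusions}\label{sec7}

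The separation of mass and throat found in Ref.~\cite{AAS} is the weak-field trace of an exact reconstruction. Light rays alone, or neutrino phases alone, cannot detect the throat of a static bounce whose metric function is unknown. In combination, and on an arbitrarily narrow beam, they determine the spin and the distributions \eqref{eq:dist}, and nothing else. For every rotating bounce, for Kerr, and for any geometry obeying condition (a) or (b), this fixes all four radial functions down to the emitter, through the photon shell and the ergoregion. The throat radius follows in closed form from Eq.~\eqref{eq:a2} or Eq.~\eqref{eq:astar}.

The formulas agree with the known static limits. Equation~\eqref{eq:gamma} reduces to the subring law of Refs.~\cite{AAS,Lobo}, Eq.~\eqref{eq:weak} is satisfied by the weak-field coefficients of Ref.~\cite{AAS}, and Eq.~\eqref{eq:nec} reproduces the value $8\pi(\rho+p_r)=-2a^2f/R^4$ computed there. We have assumed geometric optics, vacuum oscillations and the separable form \eqref{eq:metric}, and uniqueness is proved within that class only. The throat of a black bounce lies behind the horizon, so what is measured is the parameter $a$ of the exterior metric.

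Two questions remain open. One is how the stability of the narrow-beam reconstruction depends on the spin and on the width of the beam. The other is whether an equatorial disk can replace the emitting surface of constant radius.

\section*{Data availability}
This work is analytical and uses no data or simulations.

\appendix

\section{Travel time and radial action}\label{appA}

On a null geodesic $p_\mu dx^\mu=0$, so $dt=\ell\,d\phi+p_\theta\,d\theta+p_\sigma\,d\sigma$, with $p_\sigma=\sqrt{W_\ell-K}$ on a beam. Dropping the term $\int\sqrt A\,d\sigma$, which is common to all rays, we obtain
\begin{equation}
T=-\ell\phi_e+\int p_\theta\,d\theta+J(\ell,K),\label{eq:T}
\end{equation}
where $\phi_e$ includes full turns. Equation~\eqref{eq:J} gives
\begin{equation}
\partial_KJ=-\frac\tau2,\qquad \partial_\ell J=-\int(B-\ell C)\,d\tau .\label{eq:dJ}
\end{equation}
Thus $s$ and $J$ determine $\tau$, hence the polar motion, and then $\phi_e$ and $T$ through Eqs.~\eqref{eq:phi} and \eqref{eq:T}.

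Write Eq.~\eqref{eq:ang} as $p_\theta^2+V(\theta,\ell)=K$, so that $d\theta/d\tau=p_\theta$ and $dp_\theta/d\tau=-\partial_\theta V/2$. Varying the ray at fixed $\theta_o$ and integrating by parts,
\begin{equation}
\delta\!\int p_\theta\,d\theta=-p^e_\theta\,\delta\theta_e+\frac12\int(\delta K-\partial_\ell V\,\delta\ell)\,d\tau .
\end{equation}
In the variation of Eq.~\eqref{eq:T}, the terms in $\delta K$ cancel by Eq.~\eqref{eq:dJ}. Since $\partial_\ell V/2=\ell/\sin^2\theta-s$, the terms in $\delta\ell$ cancel by Eq.~\eqref{eq:phi}. What remains is Eq.~\eqref{eq:fermat}.

We also check that a bounce does not focus the rays near the screen point $(-s\sin\theta_o,0)$. The integral \eqref{eq:tau} is analytic in $(\ell,K)$, so $\theta_e$ is analytic on a neighborhood of that point. Linearizing the polar motion there gives $\partial\theta_e/\partial b_2=-\sin(\varpi\tau)/\varpi$ with $\varpi=2s|\cos\theta_o|$, to be read as $-\tau$ if $\varpi=0$. Equation~\eqref{eq:principal} with $r>0$ gives $\varpi\tau\leq2\sqrt\eta\,\tau<\pi$. The derivative is nonzero, so $\theta_e$ is not constant on any open subset of the neighborhood.

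\section{The rearrangement lemma}\label{appB}

Let $u$ and $\tilde u$ be $C^1$ functions on $Z$ with the same distribution, with $u'\neq0$ everywhere and $u(\sigma_0)=\tilde u(\sigma_0)$. They have the same range, so $\varphi=u^{-1}\circ\tilde u$ is a $C^1$ map of $Z$ to itself. Equality of the distributions means that $|\varphi^{-1}(H)|=|H|$ for every interval $H\subset Z$, where the bars denote Lebesgue measure. For any interval $I\subset Z$ it follows that
\begin{equation}
|\varphi(I)|=|\varphi^{-1}(\varphi(I))|\geq|I| .
\end{equation}
Shrinking $I$ to a point gives $|\varphi'|\geq1$ everywhere, so $\varphi$ is monotone. It maps $Z$ into itself, which forces $|\varphi'|=1$. It also fixes the endpoint $\sigma_0$. Hence $\varphi$ is the identity and $u=\tilde u$.

\section{Focusing along the axis}\label{appC}

On the axial ray let $y=\Sigma^{-1/2}$, regarded as a function of $x=\int_\sigma^\infty d\sigma/\sqrt A$, so that $d/d\lambda=-y^2\,d/dx$. The optical tidal matrix is symmetric and commutes with rotations about the axis. It is therefore $\frac12{\rm Ric}(k,k)$ times the identity.

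Consider the rays with $\ell=0$ and $K=\epsilon^2$ that leave the axis at $x_0$. By Eq.~\eqref{eq:ang}, to first order $\theta=\epsilon\zeta$ with $\zeta=\sin[s(x_0-x)]/s$, while $t$ and $\sigma$ change only at order $\epsilon^2$. These rays define a Jacobi field that vanishes at $x_0$ and has length $\xi=\zeta/y$ just beyond it. Since the tidal matrix is a multiple of the identity, this field keeps a parallel direction, and $d^2\xi/d\lambda^2=-\frac12{\rm Ric}(k,k)\,\xi$. Direct differentiation with $\zeta_{xx}=-s^2\zeta$ gives $d^2\xi/d\lambda^2=-y^3(y_{xx}+s^2y)\,\xi$. As $x_0$ is arbitrary,
\begin{equation}
\Sigma^2\,{\rm Ric}(k,k)=2\Big(\frac{y_{xx}}y+s^2\Big)\label{eq:ric}
\end{equation}
along the whole ray. For a bounce $y=y_\eta$ with $\eta=a^2+s^2$, and the right side is $-2a^2$.

In a general geometry put $\eta=a_*^2+s^2$. By Eq.~\eqref{eq:ric}, the claim \eqref{eq:nec} is that $y_{xx}+\eta y$ has a zero in $(0,x_2)$. Suppose that it is positive throughout. The ratio $q=y/y_\eta$ tends to one as $x\to0$, by Eq.~\eqref{eq:falloff}, and
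\begin{equation}
(y_\eta^2q_x)_x=y_\eta\,(y_{xx}+\eta y)>0 .
\end{equation}
If $y_\eta^2q_x$ were nonpositive at some point, it would lie below a negative constant near $x=0$. Since $y_\eta\sim x$, the ratio $q$ would then diverge there. Hence $q_x>0$, so $y>y_\eta$ on $(0,x_2)$ and
\begin{equation}
\Lambda_{21}=\int_{x_1}^{x_2}\frac{dx}{y^2}<F(\eta),
\end{equation}
which contradicts the definition \eqref{eq:astar}. The same argument with the inequalities reversed excludes $y_{xx}+\eta y<0$ throughout. By continuity there is a zero.

\end{document}
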